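\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\good}{\mathcal{E}}

\title{Controlling the run length of repeated confidence sequences\\ by a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the change detector of Shekhar and Ramdas, which launches a level-$(1-\alpha)$ confidence sequence with every observation and raises an alarm once no parameter value belongs to all of them. Their main theorem bounds its average run length from below by $1/\alpha$, even for dependent data, and is proved through the theory of e-detectors. We prove it with one union bound, taken over the confidence sequences launched up to the alarm. The proof needs no auxiliary process, no optional stopping and no limit theorem. We also show that a conditioning implicit in the original proof cannot be dropped, and we remove a factor of $3$ from the general bound on the detection delay.
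\end{abstract}

\section{Introduction}
\label{sec:intro}

In \emph{sequential change detection} (SCD), observations $X_1,X_2,\ldots$ in an arbitrary space arrive one at a time. Up to an unknown time $T\in\mathbb{N}\cup\{\infty\}$ they follow a law $P_0$ with parameter $\theta_0\in\Theta$, and afterwards a law $P_1$ with parameter $\theta_1\neq\theta_0$. Both are laws of whole sequences, so the observations may be dependent, and $\Theta$ may be infinite dimensional. We write $\PP_T$ and $\EE_T$ for probability and expectation when the change is at $T$, and $\F_n=\sigma(X_1,\ldots,X_n)$, with $\F_0$ trivial.

\begin{problem}[SCD]
\label{prob:scd}
We are given $\alpha\in(0,1)$ and a set $\Theta_0\subset\Theta$ known to contain $\theta_0$. In the \emph{non-partitioned} problem $\Theta_0=\Theta$, and in the \emph{partitioned} problem $\theta_1\notin\Theta_0$. The task is to find a stopping time $\tau$ whose average run length (ARL) $\EE_\infty[\tau]$ is at least $1/\alpha$, and whose delay $\EE_T[(\tau-T)^+]$ is small for finite $T$.
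\end{problem}

A classical way to build a detector is to restart a sequential procedure at every time step. \citet{page1954} viewed his CuSum rule as a repeated sequential test. \citet{lorden1971} used the ergodic theorem to show that restarting any level-$\alpha$ one-sided test on i.i.d.\ data gives an ARL of at least $1/\alpha$. \citet{shin2024} extended this to dependent data through their theory of \emph{e-detectors}. \citet{shekhar2023,shekhar2024} replaced tests by confidence sequences, which also handles the non-partitioned problem. Our subject is the main theorem of the second of these papers, whose statements we cite by their numbers in the arXiv version.

\begin{definition}[Confidence sequences]
\label{def:cs}
A confidence sequence (CS) started at time $m$ is a sequence $(C_n^{(m)})_{n\ge m}$ of subsets of $\Theta$, where $C_n^{(m)}$ is computed from $X_m,\ldots,X_n$. It has level $1-\alpha$ for $\theta$ under $\PP$ if
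\begin{equation}
\label{eq:level}
\PP\big(\theta\notin C_n^{(m)}\text{ for some }n\ge m \,\big|\, \F_{m-1}\big)\le\alpha\quad\text{almost surely.}
\end{equation}
\end{definition}

\begin{remark}
\label{rem:level}
If $m=1$, or if the observations are independent, the conditioning has no effect and \eqref{eq:level} is ordinary time-uniform coverage. For dependent data, \citet{shekhar2024} do not write the conditioning out, but their proof requires exactly \eqref{eq:level} (Section~\ref{sec:connection}), and their theorem is false without it (Proposition~\ref{prop:example}). CSs that invert nonnegative $(\F_n)$-supermartingales started from $1$ at time $m-1$, such as the betting CSs of \citet{waudby2024}, satisfy \eqref{eq:level} by the conditional form of Ville's inequality.
\end{remark}

The original proof of the ARL bound converts each CS into an e-process, adds these up to an e-detector, and compares $\tau$ with the time at which the e-detector crosses $1/\alpha$. This is the simplest earlier argument we know that covers dependent data, and it remains the one in use. See \citet{shekhar2026} for repeated tests, and \citet[Theorem~2.2]{saha2026} for sums of general e-processes.

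\paragraph{Contributions.}
We give a direct proof. The $m$th CS is launched with probability $\PP_\infty(\tau\ge m)$, and once launched it fails with probability at most $\alpha$. A false alarm requires some launched CS to fail, so
\[
\PP_\infty(\tau<\infty)\le\sum_{m\ge1}\alpha\,\PP_\infty(\tau\ge m)=\alpha\,\EE_\infty[\tau].
\]
The complete proof is one paragraph long (Section~\ref{sec:proof-arl}) and uses only Definitions~\ref{def:cs} and~\ref{def:detector}. It combines the failure events from Lorden's proof with the conditioning step of Wald's identity, a step that \citet{shin2024} also use. Section~\ref{sec:connection} explains why the rest of each earlier proof can then be omitted. We also shorten the proof of the general delay bound while improving its constant, and we determine what remains of the ARL bound under unconditional coverage.

\section{The reduction and its guarantees}
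\label{sec:main}

We first recall the scheme of \citet[Definition~2.1]{shekhar2024}.

\begin{definition}[\texttt{repeated-FCS-Detector}]
\label{def:detector}
Start a CS $(C_n^{(m)})_{n\ge m}$ at every time $m\ge1$, and raise the alarm at
\begin{equation}
\label{eq:tau}
\tau=\inf\Big\{n\ge1:\ \Theta_0\cap\bigcap_{1\le m\le t\le n}C_t^{(m)}=\emptyset\Big\},\qquad \inf\emptyset=\infty.
\end{equation}
\end{definition}

If each CS is nested, only the sets with $t=n$ matter. Every $C_n^{(m)}$ is a function of the data stream, so it is defined whether or not the alarm has been raised. As in the original paper, we take the sets to be measurable enough that miscoverage is an event and $\tau$ is a stopping time.

\begin{theorem}[ARL control; {\citealp[Theorem~2.2]{shekhar2024}}]
\label{thm:arl}
If every CS has level $1-\alpha$ for $\theta_0$ under $\PP_\infty$, then $\EE_\infty[\tau]\ge1/\alpha$, in both the partitioned and the non-partitioned problem.
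\end{theorem}

Section~\ref{sec:proof-arl} contains the proof.

\begin{remark}
\label{rem:horizon}
Other false alarm guarantees come from the same argument. Give the $m$th CS the level $1-\alpha_m$, and let $\sigma$ be any stopping time. Replacing $\{\tau\ge m\}$ in the proof by $\{\tau\wedge\sigma\ge m\}$, which also lies in $\F_{m-1}$, yields
\[
\PP_\infty(\tau<\infty,\ \tau\le\sigma)\le\sum_{m\ge1}\alpha_m\,\PP_\infty(\tau\wedge\sigma\ge m).
\]
With $\sigma=\infty$ and $\sum_m\alpha_m\le\alpha$, this gives the bound $\PP_\infty(\tau<\infty)\le\alpha$ of \citet[Remark~2.3]{shekhar2024}. With $\alpha_m=\alpha$, the right side is at most $\alpha\EE_\infty[\sigma]$. This is the optional-horizon inequality, which \citet{ramdas2026} shows to characterize the alarm times of e-detectors. Thus avoiding e-detectors does not weaken the false alarm guarantee.
\end{remark}

\subsection{Bounding the detection delay}

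The general delay bound of \citet{shekhar2024} rests on their Assumption~2.4, which reads as follows in our notation.

\begin{assumption}
\label{as:width}
There are a metric $d$ on $\Theta$ and deterministic sequences $w_0(n)$ and $w_1(n)$ tending to zero with the following property. For $i\in\{0,1\}$, any of the confidence sets that is computed from $n$ observations, all drawn from $P_i$, has diameter at most $w_i(n)$ almost surely. The sequence $w_i$ may depend on $P_i$ and $\alpha$.
\end{assumption}

\begin{theorem}[Detection delay]
\label{thm:delay}
Let $T<\infty$, let Assumption~\ref{as:width} hold, and let every CS started after time $T$ have level $1-\alpha$ for $\theta_1$ under $\PP_T$. In the non-partitioned problem, put
\[
\good=\Big\{\theta_0\in\bigcap_{n\le T}C_n^{(1)}\Big\},\qquad
u=\inf\{n\ge1: w_0(T)+w_1(n)<d(\theta_0,\theta_1)\}.
\]
In the partitioned problem, let $\good$ be the sure event and put
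\[
u=\inf\Big\{n\ge1: w_1(n)<\inf_{\theta\in\Theta_0}d(\theta,\theta_1)\Big\}.
\]
In both cases, $\EE_T[(\tau-T)^+\mid\good]\le u/(1-\alpha)$.
\end{theorem}

Here $\PP_T(\good)\ge1-\alpha$, by the coverage of the first CS before the change. Theorem~2.5 of \citet{shekhar2024} has the bound $3u/(1-\alpha)$, for post-change observations that are independent of each other and of the past. The proof in Section~\ref{sec:proof-delay} uses their division of the data into blocks, and only the accounting differs.

\subsection{An example: a constant signal with rare spikes}

The following model shows that the constant in Theorem~\ref{thm:arl} is sharp and that the conditioning in \eqref{eq:level} is needed. Let $\Theta=\mathbb{R}$ and
\begin{equation}
\label{eq:spikes}
X_n=\theta_0+Z_n,\qquad Z_n\in\{0,1\},\qquad \PP_\infty(Z_n=1)=\alpha,\qquad C_n^{(m)}=\{X_m\}.
\end{equation}
The $m$th CS fails exactly when $Z_m=1$. Its unconditional coverage is therefore $1-\alpha$, however the $Z_n$ depend on each other.

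\begin{proposition}
\label{prop:example}
\leavevmode
\begin{enumerate}
\item[(i)] In model \eqref{eq:spikes}, with independent $Z_n$ and $\Theta_0=\{\theta_0\}$, we have $\EE_\infty[\tau]=1/\alpha$.
\item[(ii)] Let $\alpha=1/N$ for an integer $N\ge3$. There is a stationary sequence $(Z_n)$ for which the ARL in model \eqref{eq:spikes} is $(N+1)/2$ if $\Theta_0=\{\theta_0\}$, and $(N+1)/2+1/N$ if $\Theta_0=\Theta$. Both values are less than $1/\alpha$.
\item[(iii)] In any model, if \eqref{eq:level} is assumed only without the conditioning, then $\EE_\infty[\tau]\ge(1+1/\alpha)/2$. By (ii), this bound is attained.
\end{enumerate}
\end{proposition}

We verify these claims in Section~\ref{sec:proof-example}.

\section{Connection to Lorden's argument and to e-detectors}
\label{sec:connection}

Our proof is built on the events
\[
A_m=\{\theta_0\notin C_n^{(m)}\text{ for some }n\ge m\},\qquad m\ge1.
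\]
Their counterparts for tests appear in the proof of Theorem~2 of \citet{lorden1971}. He restarts the detector after each alarm and observes that every completed run contains an index $m$ for which $A_m$ occurs. Such indices have density at most $\alpha$ by the ergodic theorem, while alarms have density $1/\EE_\infty[\tau]$ by the strong law of large numbers. Both limits rely on i.i.d.\ data and on using the same test at every start. We apply his observation to a single run, so neither limit is needed.

The proof of \citet[Section~4.1]{shekhar2024}, with the results it quotes included, has four steps. The CSs are taken to be nested.
\begin{enumerate}
\item[(a)] Define $E_n^{(m)}=\alpha^{-1}\mathbf{1}\{n\ge m,\ \theta_0\notin C_n^{(m)}\}$, and bound its mean at every stopping time.
\item[(b)] Define $M_n=\sum_{m\le n}E_n^{(m)}$, and show that $\EE_\infty[M_\sigma]\le\EE_\infty[\sigma]$ for every stopping time $\sigma$ \citep[Sections~2.3 and~2.4]{shin2024}.
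\item[(c)] Define $\tau'=\inf\{n:M_n\ge1/\alpha\}$, and deduce that $\EE_\infty[\tau']\ge1/\alpha$ \citep[Theorem~2.4]{shin2024}.
\item[(d)] Show that $\tau\ge\tau'$.
\end{enumerate}
The result quoted in (b) assumes that $\EE_\infty[E_\sigma^{(m)}\mid\F_{m-1}]\le1$ for every $\sigma$ \citep[Definition~2.5]{shin2024}. Taking $\sigma=n$ and letting $n\to\infty$ gives \eqref{eq:level}. So Theorem~\ref{thm:arl} assumes nothing beyond what the original proof needs.

Of these steps, we keep the observation behind (d), that an alarm implies a miscoverage. We also keep one idea from the proof of (b), which is to condition on the past on the event $\{\sigma\ge m\}$ and sum over $m$. That idea comes from the standard proof of Wald's identity \citep{kolmogorov1949}. The remaining work serves to track whether each CS has failed \emph{by a random time}. Lorden's event $A_m$ asks only whether it \emph{ever} fails, and the definition of a CS already bounds the probability of this. The processes $E^{(m)}$ and $M$, the inequalities at all stopping times, and the second alarm time $\tau'$ are then unnecessary. Two further points follow from the comparison.

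\begin{itemize}
\item The bounds for repeated tests are special cases. Take $\Theta_0=\{\theta_0\}$, and let the $m$th CS equal $\Theta$ until the test started at time $m$ rejects, and $\emptyset$ from then on. This recovers Lorden's ARL bound, and its extension to conditionally valid tests by \citet[Lemma~6.1]{shin2024}.

\item Statement (b) can fail where our proof still applies. We use \eqref{eq:level} only through $\PP_\infty(A_m\cap\{\tau\ge m\})\le\alpha\PP_\infty(\tau\ge m)$. In the setting of Proposition~\ref{prop:example}(i), let the $n$th observation also reveal $Z_{n+1}$, and leave the CSs unchanged. The event $A_m=\{Z_m=1\}$ is still independent of $\{\tau\ge m\}=\{Z_1=\cdots=Z_{m-1}=0\}$, so our proof goes through. However, $\sigma=1+Z_2$ is now a stopping time of the data, and $M_\sigma=(Z_1+Z_2)/\alpha$ has mean $2>1+\alpha=\EE_\infty[\sigma]$.
\end{itemize}

\section{Deferred proofs}
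\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:arl}}
\label{sec:proof-arl}

Let $A_m$ be the event that $\theta_0\notin C_n^{(m)}$ for some $n\ge m$. If $\tau<\infty$, the intersection in \eqref{eq:tau} is empty at time $\tau$ although $\theta_0\in\Theta_0$, so $A_m$ occurs for some $m\le\tau$. The event $\{\tau\ge m\}=\{\tau\le m-1\}^c$ belongs to $\F_{m-1}$. The union bound and \eqref{eq:level} therefore give
\[
\PP_\infty(\tau<\infty)
\ \le\ \sum_{m\ge1}\PP_\infty\big(A_m\cap\{\tau\ge m\}\big)
\ \le\ \alpha\sum_{m\ge1}\PP_\infty(\tau\ge m)
\ =\ \alpha\,\EE_\infty[\tau].
\]
If the left side equals $1$, this is the claim. Otherwise $\EE_\infty[\tau]=\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:delay}}
\label{sec:proof-delay}

We may assume that $u<\infty$, and we ignore the null set on which a diameter bound fails. Let $S=C_T^{(1)}$ in the non-partitioned problem, and $S=\Theta_0$ in the partitioned problem. On $\good$, every $\theta\in S$ satisfies $d(\theta,\theta_1)>w_1(u)$. In the partitioned problem this follows from the definition of $u$. In the non-partitioned problem it holds because $\theta_0\in S$, so that $d(\theta,\theta_1)\ge d(\theta_0,\theta_1)-w_0(T)>w_1(u)$.

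For $j\ge1$, let $D_j=C_{T+ju}^{(T+(j-1)u+1)}$ be the set computed from the $j$th block of $u$ post-change observations, and let $J=\inf\{j\ge1:\theta_1\in D_j\}$. If $J<\infty$, then $D_J$ contains $\theta_1$ and has diameter at most $w_1(u)$, so on $\good$ it is disjoint from $S$. Hence $(\tau-T)^+\le uJ$ on $\good$.

The event $\good\cap\{J>j-1\}$ belongs to $\F_{T+(j-1)u}$, so \eqref{eq:level} gives
\[
\PP_T(\good\cap\{J>j\})\le\alpha\,\PP_T(\good\cap\{J>j-1\}).
\]
By induction $\PP_T(J>j\mid\good)\le\alpha^j$, and summing over $j\ge0$ gives $\EE_T[J\mid\good]\le1/(1-\alpha)$. \qed

\subsection{Proof of Proposition~\ref{prop:example}}
\label{sec:proof-example}

\paragraph{Part (i).} When $\Theta_0=\{\theta_0\}$, the alarm time is the first $n$ with $Z_n=1$. For independent $Z_n$, it is geometric with mean $1/\alpha$.

\paragraph{Part (ii).} Let $U$ be uniform on $\{1,\ldots,N\}$, and let $Z_n=\mathbf{1}\{n\equiv U \pmod N\}$. This sequence is stationary, and $\PP_\infty(Z_n=1)=1/N$. If $\Theta_0=\{\theta_0\}$, then $\tau=U$, which has mean $(N+1)/2$. If $\Theta_0=\Theta$, the alarm is raised as soon as two observations differ. Then $\tau=\max(U,2)$, which has mean $(N+1)/2+1/N$. This is less than $N$ when $N\ge3$.

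\paragraph{Part (iii).} We use a union bound at a fixed horizon, as \citet{shekhar2023} do for their backward scheme. Since $\{\tau\le n\}\subset A_1\cup\cdots\cup A_n$, we have $\PP_\infty(\tau>n)\ge f(n)$, where $f(x)=(1-\alpha x)^+$. Because $f$ is convex,
\[
\EE_\infty[\tau]\ge\sum_{n\ge0}f(n)=\frac12+\sum_{n\ge0}\frac{f(n)+f(n+1)}{2}\ge\frac12+\int_0^\infty f(x)\,dx=\frac12+\frac1{2\alpha},
\]
as claimed. \qed

\section{Conclusion}

The ARL guarantee of \citet{shekhar2024} follows from the definition of a confidence sequence, a union bound and the tail-sum formula. Charging $\alpha$ for every CS up to a fixed horizon gives only about $1/(2\alpha)$. Charging $\alpha$ for a CS only when the detector survives to launch it gives the sharp value $1/\alpha$, for dependent data and for both versions of the problem. We have not revisited the refined delay analysis of betting CSs in their Proposition~2.7, which is a separate argument specific to bounded means.

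\end{document}
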